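\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\Forb}{\operatorname{Forb}}
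\newcommand{\den}{\operatorname{den}}
\newcommand{\gkl}{\gamma_\ell^{(k)}}

\title{The $\ell$-degree Tur\'an densities of hypergraphs:\\ nested families and irredundant families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\gkl(\F)$ denote the $\ell$-degree Tur\'an density of a family $\F$ of $k$-uniform hypergraphs. For all $k>\ell\ge2$, we construct nested families $(\F_\alpha)_{\alpha\in[0,1)}$ such that $\gkl(\F_\alpha)=\alpha$ and every finite subfamily of $\F_\alpha$ has density greater than $\alpha$. This establishes the $\ell$-degree form of a conjecture of Mubayi and Zhao in its whole range, including the case $\ell=2$, $k\ge4$ left open by Lin and Zhou. We then replace ``finite'' by ``proper'': every $\alpha\in(0,1)$ is the density of an infinite family whose density increases when any one member is deleted. No such family exists for $\alpha=0$.
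\end{abstract}

\section{Introduction}

A \emph{$k$-graph} $H$ consists of a finite vertex set $V(H)$ and a set $E(H)$ of $k$-element subsets of $V(H)$. Let $\F$ be a family of $k$-graphs, none of them edgeless. We call $H$ \emph{$\F$-free} if no subgraph of $H$ belongs to $\F$. The Tur\'an density $\pi(\F)$ is the limit, as $n\to\infty$, of the largest edge density of an $\F$-free $k$-graph on $n$ vertices.

For graphs, the Erd\H{o}s--Stone--Simonovits theorem~\cite{ES66,ES46} shows that a nonempty family has the same Tur\'an density as one of its members, and that the possible values are $0,1/2,2/3,\dots$. For $k\ge3$, Pikhurko~\cite{Pik} proved that there are uncountably many values, so an infinite family need not have the density of any finite one. Liu and Pikhurko~\cite{LP} showed that the values include an interval ending at $1$. Gaps remain, however: by a theorem of Erd\H{o}s~\cite{Erd}, no Tur\'an density lies in $(0,k!/k^k)$.

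\subsection{\texorpdfstring{$\ell$}{l}-degree Tur\'an densities}

Let $1\le\ell<k$. The \emph{degree} $d_H(S)$ of an $\ell$-set $S$ is the number of edges of $H$ containing it, and $\delta_\ell(H)$ is the smallest such degree. The \emph{$\ell$-degree Tur\'an density} of $\F$ is
\[
 \gkl(\F)=\lim_{n\to\infty}
 \frac{\max\{\delta_\ell(H):H\text{ is $\F$-free},\ |V(H)|=n\}}{\binom{n-\ell}{k-\ell}}.
\]
Mubayi and Zhao~\cite{MZ} introduced this parameter for $\ell=k-1$, and Lo and Markstr\"om~\cite{LM} proved that the limit exists in general. We have $\gamma_1^{(k)}=\pi$ and $\gkl(\varnothing)=1$. For $\ell\ge2$, the densities of finite families are dense in $[0,1)$~\cite{LM,MZ}. Mubayi and Zhao~\cite[Conjecture~1.7]{MZ} conjectured a positive answer to the case $\ell=k-1$ of the following question, whose general form appears in~\cite{LZ}.

\begin{question}\label{q:main}
Let $k>\ell\ge2$ and $\alpha\in[0,1)$. Is there an infinite family $\F$ of $k$-graphs with $\gkl(\F)=\alpha$ such that $\gkl(\F')>\alpha$ for all finite $\F'\subseteq\F$?
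\end{question}

Lin and Zhou~\cite{LZ} gave a positive answer for $k>\ell>2$, using the interval of Liu and Pikhurko; see also~\cite{LZ0} for $\alpha=0$. Gao, Pikhurko, Rong and Sun~\cite{GPRS} settled the case $(k,\ell)=(3,2)$, which completed the proof of the conjecture of Mubayi and Zhao. Li and Liu~\cite{LL} showed that every $\alpha\in[0,1)$ is an $\ell$-degree Tur\'an density whenever $k>\ell\ge2$. Their theorem answers Question~\ref{q:main} for $\alpha$ outside the countable dense set of densities of finite families. The full statement for $\ell=2$ and $k\ge4$ is posed as an open problem in~\cite[Section~5]{LZ}.

\subsection{Main result and proof overview}

We answer Question~\ref{q:main} for all parameters and strengthen its conclusion in two ways. First, the families for different values of $\alpha$ can be chosen to be nested. Second, for $\alpha>0$ the strict inequality can be required of every proper subfamily. Call $\F$ \emph{irredundant} if $\gkl(\F')>\gkl(\F)$ for every $\F'\subsetneq\F$.

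\begin{theorem}\label{thm:main}
For all integers $k>\ell\ge2$, there are infinite families $\F_\alpha$ of $k$-graphs, one for each $\alpha\in[0,1)$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\gkl(\F_\alpha)=\alpha<\gkl(\F')$ for every finite $\F'\subseteq\F_\alpha$.
\item $\F_\beta\subseteq\F_\alpha$ whenever $0\le\alpha<\beta<1$.
\item If $\alpha>0$, then $\F_\alpha$ has an infinite subfamily $\cM_\alpha$ such that
\[
 \gkl(\cM_\alpha)=\alpha<\gkl(\cM_\alpha\setminus\{F\})\qquad\text{for every }F\in\cM_\alpha.
\]
\end{enumerate}
\end{theorem}

Part (i) is new for $\ell=2$ and $k\ge4$. To our knowledge, parts (ii) and (iii) are new for every pair $(k,\ell)$. The closest result to (ii) is in~\cite{LZ}, where for $\ell>2$ the proof produces nested families in a neighbourhood of each positive $\alpha$.

Neither restriction in the theorem can be removed. Part (i) fails for $\ell=1$ because of the gap $(0,k!/k^k)$, and part (iii) fails for $\alpha=0$ with any choice of families.

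\begin{corollary}\label{cor:main}
Let $k>\ell\ge2$ and $\alpha\in[0,1)$. An infinite irredundant family of $k$-graphs with $\ell$-degree Tur\'an density $\alpha$ exists if and only if $\alpha>0$.
\end{corollary}

\paragraph{Proof overview.}
Following~\cite{LZ}, we construct the permitted hypergraphs and forbid all others. The aim is an increasing chain $(\cP_x)_{x\in[0,1)}$ of monotone families in which $\cP_x$ has density $x$.

We begin with $3$-graphs of small density. Vertices receive real labels, and the labels of a pair restrict its neighbourhood. A doubling argument shows that $O(\log(1/\eps))$ degree conditions can force a label into a given interval of length $\eps$. Since $j$ occupied intervals supply about $j^2$ degree conditions, the forcing continues indefinitely. A $3$-graph whose minimum degree is too large would therefore need infinitely many vertices. Two cyclic substitutions extend the resulting chain to all densities, and two further operations carry it to every pair $(k,\ell)$. We do not use any result on intervals of ordinary Tur\'an densities.

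Our chains have one more property: excluding a large star from the shadow strictly lowers the density of $\cP_x$ for $x>0$. On the other hand, this exclusion lowers the density of an arbitrary family only slightly. These two facts allow us to select forbidden hypergraphs in stages, keeping for each of them a dense construction that avoids all the others.

\paragraph{Organization.}
Section~\ref{sec:prelim} introduces chains and the rules for combining them. Section~\ref{sec:three} constructs chains of $3$-graph families, and Section~\ref{sec:lift} passes to higher uniformities. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are proved in Section~\ref{sec:proof}. Section~\ref{sec:conclusion} lists two open problems.

\section{Preliminaries}\label{sec:prelim}

Hypergraphs are considered up to isomorphism, and $[n]=\{1,\dots,n\}$. By Hoeffding's inequality~\cite{Hoe}, a sum $X$ of at most $n$ independent $[0,1]$-valued random variables satisfies
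\begin{equation}\label{eq:hoeffding}
 \Pr\bigl[\,|X-\mathbb EX|>n^{2/3}\bigr]\le2\exp(-2n^{1/3}).
\end{equation}
We always apply this together with a union bound over polynomially many sums.

\subsection{Monotone families and forbidden \texorpdfstring{$k$}{k}-graphs}

We call a family $\cP$ of $k$-graphs \emph{monotone} if it contains all edgeless $k$-graphs and all subgraphs of its members. An example is the family $\Forb(\G)$ of $\G$-free $k$-graphs. For monotone $\cP$, we have $\cP\subseteq\Forb(\G)$ exactly when $\cP\cap\G=\varnothing$. Let $\F(\cP)$ be the family of $k$-graphs outside $\cP$. Then $\cP=\Forb(\F(\cP))$, and we define the \emph{density} of $\cP$ by
\[
 \den_\ell(\cP):=\gkl(\F(\cP))
 =\lim_{n\to\infty}\frac{\max\{\delta_\ell(H):H\in\cP,\ |V(H)|=n\}}{\binom{n-\ell}{k-\ell}}.
\]
It follows from the definition that
\begin{equation}\label{eq:union}
 \den_\ell(\cP\cup\cQ)=\max\{\den_\ell(\cP),\den_\ell(\cQ)\}.
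\end{equation}
Intersecting two extremal $k$-graphs on a common vertex set gives
\begin{equation}\label{eq:additive}
 \gkl(\F\cup\G)\ge\gkl(\F)+\gkl(\G)-1.
\end{equation}
We also need finite approximation.

\begin{theorem}[{Lo and Markstr\"om~\cite[Corollary~2.5]{LM}}]\label{thm:LM}
For every family $\F$ of $k$-graphs, $\gkl(\F)$ is the infimum of $\gkl(\F')$ over the finite subfamilies $\F'\subseteq\F$.
\end{theorem}

\subsection{Stars in the shadow}

\begin{definition}
For $M\ge1$, let $\cS_M=\cS_M^{k,\ell}$ be the monotone family of $k$-graphs that do not contain the following configuration: disjoint vertex sets $Z$ and $W$ with $|Z|=\ell-1$ and $|W|=M+1$, such that $Z\cup\{u,v\}$ lies in an edge for all distinct $u,v\in W$.
\end{definition}

Thus a $3$-graph belongs to $\cS_M^{3,2}$ exactly when the link graph of each vertex is $K_{M+1}$-free.

\begin{lemma}\label{lem:star}
There are finite families $\cK_M$ with $\cS_M=\Forb(\cK_M)$, and $\gkl(\cK_M)\to1$ as $M\to\infty$.
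\end{lemma}

\begin{proof}
Let $\cK_M$ consist of the $k$-graphs outside $\cS_M$ with at most $\binom{M+1}2$ edges and no isolated vertices. Every $k$-graph outside $\cS_M$ contains one of them.

For each $(\ell-1)$-set $Z\subseteq[n]$ and each $u\in[n]\setminus Z$, choose $\chi(Z,u)\in[M]$ uniformly and independently. Call an $(\ell+1)$-set \emph{bad} if it can be written as $Z\cup\{u,v\}$ with $\chi(Z,u)=\chi(Z,v)$. Put $c=\binom{\ell+1}2/M$.

Fix an $\ell$-set $S$ and condition on the values $\chi(Z,u)$ with $Z\cup\{u\}=S$. The events that $S\cup\{w\}$ is bad, for $w\notin S$, are then independent. Each has probability at most $c$, since each of the $\binom{\ell+1}2$ relevant equalities involves a variable that has not been fixed. By \eqref{eq:hoeffding}, we can choose $\chi$ so that every $\ell$-set lies in at most $(c+o(1))n$ bad sets.

Let the edges of $H$ be the $k$-sets with no bad subset. Then $H\in\cS_M$, because $\chi(Z,\cdot)$ cannot be injective on $M+1$ vertices. Extend any $\ell$-set by a random sequence of $k-\ell$ new vertices. Any $\ell+1$ of the $k$ positions include a random one. Exposing that position last shows that they form a bad set with probability at most $c+o(1)$. Hence $\gkl(\cK_M)\ge1-\binom k{\ell+1}c$.
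\end{proof}

\subsection{Chains and transfers}

\begin{definition}
A \emph{$(k,\ell)$-chain} on a compact interval $J\subseteq[0,1)$ is a collection $(\cP_x)_{x\in J}$ of monotone families of $k$-graphs such that
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item $\cP_x\subseteq\cP_y$ whenever $x\le y$;
\item $\den_\ell(\cP_x)=x$ for all $x\in J$;
\item for every $M$ there is $\eta\in(0,1)$ such that $\den_\ell(\cP_x\cap\cS_M)\le(1-\eta)x$ for all $x\in J$.
\end{enumerate}
\end{definition}

\begin{definition}
Let $f:[0,c]\to[0,1)$ be continuous and strictly increasing. A \emph{transfer} from $(k,\ell)$ to $(k',\ell')$ with function $f$ is a map $\Psi$ from monotone families of $k$-graphs to monotone families of $k'$-graphs such that
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item $\Psi$ preserves inclusion;
\item $\Psi(\cP)\cap\cS_M^{k',\ell'}\subseteq\Psi(\cP\cap\cS_M^{k,\ell})$ for all $\cP$ and $M$;
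\item $\den_{\ell'}(\Psi(\cP))=f(\den_\ell(\cP))$ whenever $\den_\ell(\cP)\le c$.
\end{enumerate}
\end{definition}

A chain restricts to a chain on any compact subinterval. Chains can also be glued and transferred.

\begin{lemma}\label{lem:glue}
If $[a,b]$ and $[b,c]$ carry $(k,\ell)$-chains, then the chain on $[a,b]$ extends to a chain on $[a,c]$.
\end{lemma}

\begin{proof}
Call the chains $(\cP_x)$ and $(\cP'_x)$, and put $\cP_x:=\cP_b\cup\cP'_x$ for $b<x\le c$. Property (C1) is clear. Properties (C2) and (C3) follow from \eqref{eq:union}, with the smaller of the two values of $\eta$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $\Psi$ be a transfer from $(k,\ell)$ to $(k',\ell')$ with function $f$, and let $[a,b]$ be an interval in the domain of $f$ that carries a $(k,\ell)$-chain. If $a>0$, or if $f(x)$ is a constant multiple of $x$, then $[f(a),f(b)]$ carries a $(k',\ell')$-chain.
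\end{lemma}

\begin{proof}
Put $\cP'_{f(x)}:=\Psi(\cP_x)$. Then (T1) and (T3) give (C1) and (C2). Given $M$, take $\eta$ from (C3) for the original chain. By (T2) and (T3),
\[
 \den_{\ell'}(\cP'_{f(x)}\cap\cS_M)\le f((1-\eta)x).
\]
If $f(x)$ is a multiple of $x$, the right side is $(1-\eta)f(x)$. If $a>0$, then $f((1-\eta)x)/f(x)$ is continuous and less than $1$ on $[a,b]$, so its maximum is less than $1$.
\end{proof}

\section{Cyclic multipartite families of \texorpdfstring{$3$}{3}-graphs and their densities}\label{sec:three}

In this section $(k,\ell)=(3,2)$. We first build a chain on a short interval starting at $0$, and then extend it towards $1$.

\subsection{The construction}

The outer frame of the construction is taken from Gao, Pikhurko, Rong and Sun~\cite{GPRS}, who build on~\cite{MZ}. It consists of a long cycle of parts, a reservoir, and labelled pairs with restricted neighbourhoods. They bound the density by comparing labels on a circle. We use the following lemma instead.

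An \emph{elementary set} is a finite union of intervals of the form $[a,b)$, and $\lambda$ denotes length.

\begin{lemma}\label{lem:force}
Let $\Omega$ be an elementary set with $2\le\lambda(\Omega)<3$, and let $I\subseteq\Omega$ be an interval $[a,a+\eps)$ with $0<\eps\le1/2$. There is a collection $\cT(\Omega,I)$ of at most $6\lceil\log_2(1+1/\eps)\rceil$ elementary subsets of $\Omega$, each of length $1$, with the following property. If $\mu$ is a measure on $\Omega$ with $\mu(\Omega)\le\lambda(\Omega)$ and $\mu(E)\ge1$ for all $E\in\cT(\Omega,I)$, then $\mu(I)>0$.
\end{lemma}

\begin{proof}
Concatenate the intervals of $\Omega\setminus I$ and stretch them by the factor $1/(1-\eps)$. This identifies $\Omega\setminus I$ with $[0,\omega)$, where
\[
 \omega=\lambda(\Omega)+\frac{\eps}{1-\eps}\bigl(\lambda(\Omega)-1\bigr),
 \qquad\text{so that}\qquad \lambda(\Omega)+\eps\le\omega<5.
\]
Put $t=\lceil\log_2(1+1/\eps)\rceil$ and $\rho_0=0$. For $0\le j<t$, define an integer $m_j$ and a number $\rho_{j+1}\in[0,1)$ by
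\[
 \omega+2\rho_j=m_j+\rho_{j+1}.
\]
Then $2\le m_j\le6$. Let $c_j=\omega-2+2\rho_j$, and note that $\rho_j\le c_j<\omega$. Consider the $m_j-2$ unit intervals that partition $[\rho_{j+1},c_j)$, together with the two sets obtained by adding $[0,\rho_j)$ to either half of $[c_j,\omega)$. These $m_j$ subsets of $[0,\omega)$ have length $1$, and their indicator functions sum to
\[
 \mathbf 1_{[\rho_{j+1},\omega)}+2\cdot\mathbf 1_{[0,\rho_j)}.
\]
In the original scale each has length $1-\eps$. Add $I$ to each, and let $\cT(\Omega,I)$ consist of the resulting sets for all $j<t$.

Suppose that $\mu$ satisfies the hypotheses and $\mu(I)=0$. Regard $\mu$ as a measure on $[0,\omega)$. Summing the $m_j$ inequalities from step $j$ gives
\[
 \omega+2\rho_j-\rho_{j+1}\le\mu(\Omega)-\mu([0,\rho_{j+1}))+2\mu([0,\rho_j)).
\]
Since $\omega-\mu(\Omega)\ge\eps$, the numbers $D_j=\rho_j-\mu([0,\rho_j))$ satisfy $D_{j+1}\ge2D_j+\eps$. As $D_0=0$, we get $D_t\ge(2^t-1)\eps\ge1$. This contradicts $D_t\le\rho_t<1$.
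\end{proof}

Fix an integer $K$ such that
\begin{equation}\label{eq:K}
 6\lceil\log_2(1+j(j+1))\rceil\le j-2\qquad\text{for all }j\ge K,
\end{equation}
and put $L_0=4K+3$. Let $L\ge L_0$ be real and let $s=\lfloor L\rfloor$. Divide $[0,L)$ into the \emph{parts} $U_i=[i,i+1)$ for $0\le i<s$ and $R=[s,L)$, where $R$ may be empty. The \emph{successor} of $U_i$ is $U_{i+1}$, with indices modulo $s$, and the successor of $R$ is $U_0$.

For $h\in\{0,1,2,3\}$, let $B^h=[3+hK,3+(h+1)K)$. We call these sets \emph{blocks} and read their superscripts modulo $4$. Cut $B^h$ into consecutive half-open intervals $B^h_1,B^h_2,\dots$, called \emph{cells}, with
\[
 \lambda(B^h_j)=\begin{cases}1,&j<K,\\ K/(j(j+1)),&j\ge K.\end{cases}
\]
The first $K-1$ cells are parts, and the remaining cells partition the last part of the block. Put
\[
 \Omega^h=U_0\cup R\cup\bigcup_{j\ge K}B^h_j,\qquad\text{so that}\qquad\lambda(\Omega^h)=L-s+2\in[2,3).
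\]

Two points are \emph{opposite} if they lie in $B^{h-1}$ and $B^{h+1}$, respectively, for some $h$. We assign to each opposite pair a set of length $1$, its \emph{test}, which depends only on the two cells containing the points. For each $h$ and each $j\ge K$, assign members of $\cT(\Omega^h,B^h_j)$ to the $j-2$ pairs of cells
\begin{equation}\label{eq:hosts}
 \{B^{h-1}_{j-1},B^{h+1}_i\},\qquad 1\le i\le j-2,
\end{equation}
so that every member is used. This is possible by \eqref{eq:K}. No pair of cells is assigned twice, since the cell with the larger subscript determines $h$ and $j$. All remaining opposite pairs receive the test $U_0$. In every case, the test is disjoint from the two blocks containing the pair.

\begin{definition}\label{def:CL}
An unordered triple of points of $[0,L)$, with repetitions allowed, is \emph{admissible} if one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
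\item two of the points lie in one part, and the third lies in its successor;
\item two of the points are opposite, and the third lies in their test;
\item the points lie in three different parts, one of which is $U_0$, $U_1$ or $U_2$, and no two of the points are opposite.
\end{enumerate}
Let $\cC_L$ be the monotone family of $3$-graphs $H$ that have a map $\phi:V(H)\to[0,L)$ sending every edge to an admissible triple.
\end{definition}

Call $w$ a \emph{completion} of $u,v$ if the triple $u,v,w$ is admissible. Triples of types (ii) and (iii) meet three different parts. Triples of types (i) and (iii) contain no opposite pair, and those of type (ii) contain exactly one. Consequently:
\begin{enumerate}[label=\textup{(N\arabic*)}]
\item the completions of two points in the same part form the successor of that part;
\item the completions of an opposite pair form its test;
\item the completions of any other pair include all of $U_0$, $U_1$ or $U_2$.
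\end{enumerate}

\subsection{Small densities}

The upper bounds below are uniform in $L$. This is what allows the chain to reach $0$.

\begin{theorem}\label{thm:seed}
Let $L\ge L_0$. Then $\den_2(\cC_L)=1/L$. Moreover, if $H\in\cC_L$ has $n$ vertices and $d:=\delta_2(H)>L_0$, then
\begin{enumerate}[label=\textup{(\roman*)}]
\item $n>Ld$;
\item $n\ge\bigl(1+\frac1{2M}\bigr)L(d-1)$ whenever $H\in\cS_M$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Upper bounds.}
Fix a map $\phi$ as in Definition~\ref{def:CL}. Suppose first that no part receives two vertices. Then there is no edge of type (i), so every edge meets $\phi^{-1}([0,L_0))$, a set of at most $L_0$ vertices. Since $n\ge d+2$, there is a pair outside this set. Its degree is at most $L_0$, a contradiction.

Hence some part receives two vertices. By (N1), its successor receives at least $d$. Repeating this around the cycle shows that $n_i:=|\phi^{-1}(U_i)|\ge d$ for all $i$.

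Define a measure by $\mu(E)=|\phi^{-1}(E)|/d$. We claim that
\begin{equation}\label{eq:heavy}
 \mu(\Omega^h)>L-s+2\qquad\text{for some }h.
\end{equation}
Suppose not. We show by induction on $j$ that all four cells $B^h_j$ receive a vertex. For $j<K$ this holds because the cells are parts. Let $j\ge K$. By induction, all cells in \eqref{eq:hosts} receive a vertex. Thus (N2) gives $\mu(E)\ge1$ for every $E\in\cT(\Omega^h,B^h_j)$, and Lemma~\ref{lem:force} gives $\mu(B^h_j)>0$. So infinitely many disjoint cells receive a vertex, which is impossible. This proves \eqref{eq:heavy}.

The complement of $\Omega^h$ consists of $s-2$ of the parts $U_i$. Therefore $n>(L-s+2)d+(s-2)d=Ld$, which is (i).

Now let $H\in\cS_M$. Count the edges with two vertices in $\phi^{-1}(U_i)$. By (N1) and Tur\'an's theorem, applied to the link of each vertex of $\phi^{-1}(U_{i+1})$,
\[
 d\binom{n_i}2\le n_{i+1}\Bigl(1-\frac1M\Bigr)\frac{n_i^2}2.
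\]
As $n_i\ge d$, this gives $(1-1/M)n_{i+1}\ge d-1$, and hence $n_{i+1}\ge(1+1/M)(d-1)$ for all $i$. Together with \eqref{eq:heavy}, we obtain
\[
 n\ge\Bigl(L+\frac{s-2}M\Bigr)(d-1).
\]
Since $s-2\ge L/2$, (ii) follows.

\medskip\noindent\emph{Lower bound.}
Map $n$ vertices independently and uniformly to $[0,L)$, and take as edges all triples with admissible image. By (N1)--(N3), the completions of any two points have total length at least $1$. Given the images of a pair, its degree is therefore binomial with $n-2$ trials and success probability at least $1/L$. By \eqref{eq:hoeffding}, some outcome has $\delta_2\ge n/L-o(n)$. With (i), this gives $\den_2(\cC_L)=1/L$.
\end{proof}

\begin{corollary}\label{cor:seed}
The interval $[0,1/L_0]$ carries a $(3,2)$-chain.
\end{corollary}

\begin{proof}
Let $\cP_0$ be the family of edgeless $3$-graphs, and let $\cP_x=\bigcup_{L\ge1/x}\cC_L$ for $0<x\le1/L_0$. These families are nested, and $\den_2(\cP_x)\ge x$. By Theorem~\ref{thm:seed}, every $n$-vertex $H\in\cP_x$ has $\delta_2(H)\le L_0+xn$. If also $H\in\cS_M$, then $\delta_2(H)\le L_0+\frac{2M}{2M+1}xn$. This proves (C2) and (C3).
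\end{proof}

\subsection{Larger densities}

We now place a given family inside the parts of a cycle; cyclic substitution is also used in~\cite{GPRSrat,GPRS}. The first operation below raises densities between consecutive unit fractions. The second carries a chain across a unit fraction. Its colouring condition is the device of~\cite[Section~3]{LZ} with a complete auxiliary graph.

\begin{definition}
Let $q\ge2$, and let $\cP$ be a monotone family of $3$-graphs. A partition $(V_i)_{i\in\mathbb Z_q}$ of $V(H)$, with empty parts allowed, is \emph{cyclic} if every edge with exactly two vertices in a part $V_i$ has its third vertex in $V_{i+1}$.
\begin{itemize}
\item $\Psi_q(\cP)$ consists of the $3$-graphs $H$ with a cyclic partition such that $H[V_i]\in\cP$ for all $i$.
\item $\Theta_q(\cP)$ consists of the $3$-graphs $H$ with a cyclic partition such that $H[V_1]\in\cP$, the other parts span no edges, and the link of each $z\in V_1$ induces a $4q$-colourable graph on $V_0$.
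\end{itemize}
\end{definition}

\begin{lemma}\label{lem:cyclic}
Let $q\ge2$ and $\theta=1-1/(4q)$. The following are transfers from $(3,2)$ to $(3,2)$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Psi_q$, with $f(x)=(1+x)/q$ on $[0,c]$, for any $c<1/(q-1)$;
\item $\Theta_q$, with $f(x)=\bigl(q-1+(1-x)/\theta\bigr)^{-1}$ on $[0,1/(2q)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both operations produce monotone families and satisfy (T1). They satisfy (T2) because $\cS_M$ is monotone. To prove (T3), let $x=\den_2(\cP)$ lie in the stated range. In both cases $x\le f(x)$; in (ii) this follows from $f(x)\ge1/(q+1)$.

\medskip\noindent\emph{Upper bounds.}
Take an $n$-vertex member $H$ of the new family, with $n$ large. Put $d=\delta_2(H)$ and $n_i=|V_i|$, and call $V_i$ \emph{large} if $n_i\ge\sqrt n$. For a large part, a pair of minimum degree in $H[V_i]$ shows that
\begin{equation}\label{eq:cyclic}
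 d\le xn_i+n_{i+1}+o(n).
\end{equation}
If some part is not large, then some large part is followed by one that is not, and $d\le xn+o(n)\le f(x)n+o(n)$. So assume that all parts are large. In case (i), averaging \eqref{eq:cyclic} over $i$ gives $d\le f(x)n+o(n)$.

In case (ii), the link of each $z\in V_1$ has at most $\theta n_0^2/2$ edges in $V_0$. Averaging over the pairs in $V_0$ gives the first of the inequalities
\[
 d\le\theta n_1+o(n),\qquad d\le xn_1+n_2+o(n),\qquad d\le n_{i+1}\quad(2\le i\le q-1).
\]
The others come from pairs in $V_1,\dots,V_{q-1}$. Multiply the first by $(1-x)/\theta$ and add the others to get $d/f(x)\le n+o(n)$.

\medskip\noindent\emph{Lower bounds.}
In case (i), take equal parts, put an extremal member of $\cP$ on each, and add all triples meeting at least two parts that a cyclic partition allows. A pair inside a part has degree at least $(1+x)n/q-o(n)$. A pair meeting two parts is completed by all other vertices of at least two parts: both parts if $q=2$, the third part and one of its own if $q=3$, and the other $q-2$ parts if $q\ge4$. Its degree is thus at least $2n/q-O(1)$.

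In case (ii), put $D=f(x)n$ and take, up to rounding,
\[
 n_1=D/\theta,\qquad n_2=(1-x/\theta)D,\qquad n_i=D\quad(3\le i\le q),
\]
where $n_q=n_0$. These numbers sum to $n$. Put an extremal member of $\cP$ on $V_1$. Choose independent uniform colours $\chi(z,u)\in[4q]$ for $z\in V_1$ and $u\in V_0$. For $u,v\in V_0$ and $z\in V_1$, include $uvz$ when $\chi(z,u)\ne\chi(z,v)$. Include all other triples meeting at least two parts that a cyclic partition allows.

By \eqref{eq:hoeffding}, we may assume that each pair in $V_0$ has degree $\theta n_1+o(n)$, and that each pair $u\in V_0$, $z\in V_1$ is completed by $\theta n_0+o(n)$ vertices of $V_0$. Since $\theta n_1=xn_1+n_2=D$, every pair inside a part has degree at least $D-o(n)$.

Consider a pair meeting two parts. If $q\ge4$, it is completed by a whole part other than $V_2$, and every such part has size at least $D-O(1)$. If $q\le3$, it is completed by all other vertices of $V_1$, except when $q=3$ and the pair meets $V_0$ and $V_1$. In that case its degree is
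\[
 n_2+\theta n_0+o(n)=(1-x/\theta+\theta)D+o(n)\ge D-o(n),
\]
because $x\le1/4<\theta^2$.
\end{proof}

\begin{theorem}\label{thm:three}
For every $b\in(0,1)$, the interval $[0,b]$ carries a $(3,2)$-chain.
\end{theorem}

\begin{proof}
Let $\beta$ be the supremum of those $b$ for which the statement holds. Corollary~\ref{cor:seed} gives $\beta>0$. Suppose that $\beta<1$, and let $q=\lceil1/\beta\rceil\ge2$, so that $1/q\le\beta<1/(q-1)$.

If $\beta>1/q$, use Lemma~\ref{lem:cyclic}(i) with $c=\beta$, and put $x=q\beta-1$. If $\beta=1/q$, use Lemma~\ref{lem:cyclic}(ii), and put $x=1/(4q)$. In both cases $0<x<\beta$, the point $x$ is interior to the domain of $f$, and $f(x)=\beta$.

Choose $0<a<x<b<\beta$ with $b$ in the domain of $f$. The interval $[a,b]$ carries a chain, so $[f(a),f(b)]$ does too by Lemma~\ref{lem:transfer}. Since $f(a)<\beta$, the interval $[0,f(a)]$ also carries a chain. Lemma~\ref{lem:glue} gives a chain on $[0,f(b)]$, although $f(b)>\beta$. This contradiction shows that $\beta=1$.
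\end{proof}

\section{Higher uniformities}\label{sec:lift}

We first increase $k$ while keeping $\ell=2$, and then increase $k$ and $\ell$ together.

\subsection{Pair degrees}

Let $k\ge4$, put $r=k-2$, and let $q\ge r$.

\begin{definition}
For a monotone family $\cP$ of $3$-graphs, let $\Lambda_q(\cP)$ consist of the $k$-graphs $H$ with a partition $V_1,\dots,V_q$ of $V(H)$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item every edge has at most three vertices in one part and at most one vertex in each other part;
\item for each $i$, the triples in $V_i$ that lie in an edge of $H$ form a $3$-graph $G_i\in\cP$ on $V_i$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:pair}
For any $c<1$, the map $\Lambda_q$ is a transfer from $(3,2)$ to $(k,2)$ with function
\[
 f_q(x)=\frac{r!}{q^r}\left((1-x)\binom{q-1}r+x\binom qr\right),\qquad 0\le x\le c.
\]
\end{lemma}

\begin{proof}
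The family $\Lambda_q(\cP)$ is monotone, and (T1) is clear. If $H\in\cS_M^{k,2}$, then every $G_i$ lies in $\cS_M^{3,2}$, which gives (T2). Let $x=\den_2(\cP)$.

\medskip\noindent\emph{Upper bound.}
Let $H\in\Lambda_q(\cP)$ have $n$ vertices and part sizes $n_1\ge\dots\ge n_q$. Choose a pair $S\subseteq V_1$ of degree at most $(x+o(1))n_1$ in $G_1$. An edge containing $S$ has at most one further vertex in each part, and a further vertex in $V_1$ must form an edge of $G_1$ with $S$. Writing $e_j$ for the $j$th elementary symmetric polynomial, we get
\begin{align*}
 d_H(S)&\le e_r(n_2,\dots,n_q)+xn_1e_{r-1}(n_2,\dots,n_q)+o(n^r)\\
 &=(1-x)e_r(n_2,\dots,n_q)+xe_r(n_1,\dots,n_q)+o(n^r).
\end{align*}
Both lists of arguments have mean at most $n/q$. Maclaurin's inequality therefore gives $d_H(S)\le f_q(x)n^r/r!+o(n^r)$.

\medskip\noindent\emph{Lower bound.}
Take $q$ parts of size $m$, each carrying an extremal member of $\cP$. In these $3$-graphs, every pair lies in at least $(x-o(1))m$ edges, so every vertex lies in at least $(x-o(1))m^2/2$ edges. Let $H$ consist of all $k$-sets satisfying (i) whose triple inside a part, if there is one, is an edge of the $3$-graph on that part.

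A pair inside a part has degree at least $(A-o(1))m^r$, where
\[
 A=\binom{q-1}r+x\binom{q-1}{r-1}=\frac{q^r}{r!}f_q(x).
\]
For a pair meeting two parts, count only the extensions with at most one vertex in each of the other $q-2$ parts. Such an extension adds zero, one or two vertices to the parts of the pair, and in the last case both go to the same part. This gives degree at least $(A'-o(1))m^r$, where
\[
 A'=\binom{q-2}r+2\binom{q-2}{r-1}+x\binom{q-2}{r-2}.
\]
By Pascal's rule, $A'-A=(1-x)\binom{q-2}{r-1}\ge0$. Hence $\den_2(\Lambda_q(\cP))\ge f_q(x)$.
\end{proof}

\subsection{Forward links}

The next operation appears in Xiao and Yang~\cite[Lemma~2.2]{XY}, where it is used for single forbidden hypergraphs. We include the proof in the form needed here. In a $(k+1)$-graph $H$ with ordered vertices, the \emph{forward link} of $v$ is the $k$-graph on the vertices after $v$ whose edges are the sets $X$ with $X\cup\{v\}\in E(H)$. Let $\cP^+$ be the family of $(k+1)$-graphs that have an ordering in which every forward link belongs to $\cP$.

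\begin{lemma}\label{lem:link}
For any $c<1$, the map $\cP\mapsto\cP^+$ is a transfer from $(k,\ell)$ to $(k+1,\ell+1)$ with function $f(x)=x$ on $[0,c]$.
\end{lemma}

\begin{proof}
The family $\cP^+$ is monotone, and (T1) is clear. Every link in a member of $\cS_M^{k+1,\ell+1}$ belongs to $\cS_M^{k,\ell}$, which gives (T2). Let $x=\den_\ell(\cP)$ and $r=k-\ell$. The forward link of the first vertex is its whole link, so $\den_{\ell+1}(\cP^+)\le x$.

For the reverse inequality, fix $\eps>0$. Choose $n_0\ge k$ such that, for every $m\ge n_0$, some $m$-vertex member of $\cP$ has minimum $\ell$-degree at least $(x-\eps)\binom{m-\ell}r$. This member also has edge density at least $x-\eps$. Define $H$ on $[n]$ as follows. Independently for each $u\le n-n_0$, let the forward link of $u$ be a uniformly random copy of such a member on $\{u+1,\dots,n\}$. Let the remaining forward links be edgeless.

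Fix an $(\ell+1)$-set $S$ with least element $v$. For $u\le v$, let $N_u$ be the number of $r$-sets $T$ disjoint from $S$ with $\min(S\cup T)=u$, and let $Y_u$ count those for which $S\cup T$ is an edge. The numbers $N_u$ with $u>n-n_0$ sum to $O(1)$, so consider only $u\le n-n_0$.

If $u=v$, then $Y_u\ge(x-\eps)N_u$ by the degree condition. The variables $Y_u$ with $u<v$ are independent and lie in $[0,n^{r-1}]$. By the bound on edge density, they satisfy $\mathbb EY_u\ge(x-\eps)N_u$. Applying \eqref{eq:hoeffding} to $Y_u/n^{r-1}$, we find an outcome in which $d_H(S)\ge(x-\eps-o(1))\binom{n-\ell-1}r$ for every $S$.
\end{proof}

\begin{theorem}\label{thm:chains}
For all $k>\ell\ge2$ and $b\in(0,1)$, the interval $[0,b]$ carries a $(k,\ell)$-chain.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:transfer} and~\ref{lem:link}, it suffices to treat $\ell=2$. By Theorem~\ref{thm:three}, we may assume that $r=k-2\ge2$.

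Regard the affine functions $f_q$ of Lemma~\ref{lem:pair} as defined on $[0,1]$. Since $f_r(x)=r!\,x/r^r$, Lemma~\ref{lem:transfer} gives a chain on $[0,f_r(1/2)]$. It also gives a chain on every compact subinterval of $(f_q(0),f_q(1))$, for each $q\ge r$. These open intervals cover $(0,1)$, because $f_r(0)=0$,
\[
 f_{q+1}(0)=\frac{r!\binom qr}{(q+1)^r}<\frac{r!\binom qr}{q^r}=f_q(1),
\]
and $f_q(1)\to1$. By compactness, $[0,b]$ can be divided into finitely many intervals that carry chains. Lemma~\ref{lem:glue} joins them.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Fix $k>\ell\ge2$, and write $\gamma=\gkl$ and $\den=\den_\ell$.

\subsection{Irredundant subfamilies}

Deleting redundant members one at a time need not produce an irredundant family of the same density, since the density can increase in the limit. We build the family from the empty one instead.

\begin{lemma}\label{lem:irredundant}
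Let $\cQ$ be a monotone family with $\den(\cQ)=\alpha\in(0,1)$, and suppose that $\den(\cQ\cap\cS_M)<\alpha$ for every $M$. Then $\F(\cQ)$ has an irredundant subfamily $\cM$ with $\gamma(\cM)=\alpha$.
\end{lemma}

\begin{proof}
Call a monotone family \emph{small} if it is disjoint from some finite family $\G$ with $\gamma(\G)\le\alpha$. Monotone subfamilies of small families are small. By Theorem~\ref{thm:LM}, every monotone family of density less than $\alpha$ is small.

The union of two small families is small. Indeed, let $\G_1$ and $\G_2$ be the corresponding finite families, with members on at most $t$ vertices. Let $\G$ consist of the $k$-graphs on at most $2t$ vertices that contain both a member of $\G_1$ and a member of $\G_2$. Then $\Forb(\G)=\Forb(\G_1)\cup\Forb(\G_2)$, and $\gamma(\G)\le\alpha$ by \eqref{eq:union}.

Let $\cK_j$ be as in Lemma~\ref{lem:star}. We construct finite families $\varnothing=\cM_0\subseteq\cM_1\subseteq\dots\subseteq\F(\cQ)$. When a $k$-graph $F$ is added, we also choose a monotone family $\cW_F$, which is never changed afterwards. For every $j\ge1$, we require that
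\begin{enumerate}[label=\textup{(\alph*)}]
\item $\gamma(\cM_j\cup\cK_j)\le\alpha$;
\item $\den(\cW_F)>\alpha$ and $\cW_F\cap\cM_j\subseteq\{F\}$ for all $F\in\cM_j$;
\item $\cW_F\cap\Forb(\cM_j)$ is small for all $F\in\cM_j$.
\end{enumerate}

Suppose that $\cM_{j-1}$ has been constructed, and put
\[
 \cB=\Forb(\cM_{j-1}\cup\cK_j),\qquad \cU=\cQ\cup\bigcup_{F\in\cM_{j-1}}\cW_F.
\]
The family $\cB\cap\cQ$ is small, since it is contained in $\cQ\cap\cS_j$. Each $\cB\cap\cW_F$ is small by (c). Hence there is a finite family $\G$, disjoint from $\cB\cap\cU$, with $\gamma(\G)\le\alpha$.

Every member of $\G\setminus\cB$ contains a member of $\cM_{j-1}\cup\cK_j$. Thus the family $\cN=\G\cap\cB$ satisfies
\begin{equation}\label{eq:kill}
 \gamma(\cM_{j-1}\cup\cK_j\cup\cN)\le\alpha.
\end{equation}
Replace $\cN$ by an inclusion-minimal subfamily, possibly empty, that still satisfies \eqref{eq:kill}. Note that $\cN$ is disjoint from $\cU$ and from $\cM_{j-1}\cup\cK_j$. Put $\cM_j=\cM_{j-1}\cup\cN$, and for $F\in\cN$ put
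\[
 \cW_F=\Forb\bigl((\cM_j\setminus\{F\})\cup\cK_j\bigr).
\]

Property (a) is \eqref{eq:kill}. Since $\cN\cap\cU=\varnothing$, we have $\cM_j\subseteq\F(\cQ)$, and (b) remains true for the members of $\cM_{j-1}$. Property (c) remains true for them because $\Forb(\cM_j)\subseteq\Forb(\cM_{j-1})$. For $F\in\cN$, property (b) follows from the minimality of $\cN$ and the definition of $\cW_F$. Property (c) holds because $\cW_F\cap\Forb(\cM_j)=\Forb(\cM_j\cup\cK_j)$, which is small by (a). This completes the construction.

Let $\cM=\bigcup_j\cM_j$. Since $\cM\subseteq\F(\cQ)$, property (a) and \eqref{eq:additive} give
\[
 \alpha\le\gamma(\cM)\le\gamma(\cM_j)\le\alpha+1-\gamma(\cK_j)
\]
for every $j$. By Lemma~\ref{lem:star}, $\gamma(\cM)=\alpha$. For $F\in\cM$, property (b) shows that $\cW_F$ is disjoint from $\cM\setminus\{F\}$. Therefore $\gamma(\cM\setminus\{F\})\ge\den(\cW_F)>\alpha$.
\end{proof}

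\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:chains} and Lemma~\ref{lem:glue}, we can extend a chain on $[0,1/2]$ successively to $[0,2/3]$, $[0,3/4]$, and so on. This gives families $(\cP_x)_{x\in[0,1)}$ that form a chain on every compact subinterval. As in~\cite{LZ}, we intersect from above:
\[
 \cQ_\alpha=\bigcap_{\alpha<x<1}\cP_x,\qquad
 \F_\alpha=\F(\cQ_\alpha)=\bigcup_{\alpha<x<1}\F(\cP_x).
\]
Part (ii) is immediate.

Since $\cP_\alpha\subseteq\cQ_\alpha\subseteq\cP_x$ for all $x>\alpha$, we have $\gamma(\F_\alpha)=\den(\cQ_\alpha)=\alpha$. By (C1), a finite subfamily $\F'\subseteq\F_\alpha$ lies in $\F(\cP_x)$ for some $x>\alpha$, so $\gamma(\F')\ge x>\alpha$. This proves (i), and shows that $\F_\alpha$ is infinite.

Let $\alpha>0$. Given $M$, take $\eta$ from (C3) on $[0,(1+\alpha)/2]$. Letting $x$ decrease to $\alpha$ gives $\den(\cQ_\alpha\cap\cS_M)\le(1-\eta)\alpha<\alpha$. Lemma~\ref{lem:irredundant} now gives an irredundant family $\cM_\alpha\subseteq\F_\alpha$ of density $\alpha$. It is infinite by (i), which proves (iii).
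\end{proof}

\subsection{Zero density}

The obstruction at $0$ comes from a standard random intersection argument.

\begin{lemma}\label{lem:product}
For all families $\F$ and $\G$ of $k$-graphs, $\gamma(\F\cup\G)\ge\gamma(\F)\gamma(\G)$.
\end{lemma}

\begin{proof}
Put $r=k-\ell$. Let $H_1$ and $H_2$ be extremal $\F$-free and $\G$-free $k$-graphs on $[n]$, and let $\sigma$ be a uniformly random permutation of $[n]$. The edges $X\in E(H_1)$ with $\sigma(X)\in E(H_2)$ form an $(\F\cup\G)$-free $k$-graph $H$.

Fix an $\ell$-set $S$ and condition on the restriction of $\sigma$ to $S$. Then $d_H(S)$ has mean
\[
 d_{H_1}(S)\,d_{H_2}(\sigma(S))\Big/\binom{n-\ell}r,
\]
and swapping two of the remaining values of $\sigma$ changes it by at most $2n^{r-1}$. Expose these values one at a time. The resulting martingale has differences at most $2n^{r-1}$, so the Azuma--Hoeffding inequality~\cite{Azu,Hoe} bounds the probability of a deviation larger than $n^{r-1/3}$ by $2\exp(-n^{1/3}/8)$. A union bound over $S$ finishes the proof.
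\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For $\alpha>0$, apply Theorem~\ref{thm:main}(iii). Suppose that $\F$ is infinite and $\gamma(\F)=0$, and take $F\in\F$. By Lemma~\ref{lem:product}, one of the proper subfamilies $\{F\}$ and $\F\setminus\{F\}$ has density $0$. Hence $\F$ is not irredundant.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Question~\ref{q:main} has a positive answer for all $k>\ell\ge2$, and one nested collection of families serves for all densities. For each positive density, the family can be thinned until every member is needed.

We leave two further strengthenings open. The first concerns individual members: can the family in Question~\ref{q:main} always be chosen so that $\inf_{F\in\F}\gkl(\{F\})=\alpha$? This would imply that the densities of single $k$-graphs are dense in $[0,1]$, which Xiao and Yang~\cite{XY} proved for $\ell\ge4$, and for $\ell\in\{2,3\}$ when $k$ is large. The second concerns several degrees at once. Every family satisfies
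\[
 \gamma_2^{(k)}(\F)\ge\gamma_3^{(k)}(\F)\ge\dots\ge\gamma_{k-1}^{(k)}(\F),
\]
and our constructions prescribe only one of these numbers. We do not know whether every non-increasing sequence in $[0,1)$ occurs, even for $k=4$.

\begin{thebibliography}{99}

\bibitem{Azu} K.~Azuma. Weighted sums of certain dependent random variables. \emph{T\^ohoku Math. J.}, 19:357--367, 1967.

\bibitem{Erd} P.~Erd\H{o}s. On extremal problems of graphs and generalized graphs. \emph{Israel J. Math.}, 2:183--190, 1964.

\bibitem{ES66} P.~Erd\H{o}s and M.~Simonovits. A limit theorem in graph theory. \emph{Studia Sci. Math. Hungar.}, 1:51--57, 1966.

\bibitem{ES46} P.~Erd\H{o}s and A.~H. Stone. On the structure of linear graphs. \emph{Bull. Amer. Math. Soc.}, 52:1087--1091, 1946.

\bibitem{GPRSrat} J.~Gao, O.~Pikhurko, M.~Rong, and S.~Sun. Rational codegree Tur\'an density of hypergraphs. arXiv:2601.00758, 2026.

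\bibitem{GPRS} J.~Gao, O.~Pikhurko, M.~Rong, and S.~Sun. The spectrum of codegree Tur\'an densities of 3-graphs. arXiv:2611.30861, 2026.

\bibitem{Hoe} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{LL} H.~Li and X.~Liu. Preprint on the spectrum of $\ell$-degree Tur\'an densities, second version, 2026. Cited as reported in~\cite{GPRS,XY}.

\bibitem{LZ} H.~Lin and W.~Zhou. The $\ell$-degree Tur\'an densities of hypergraphs: infinite families and their finite subfamilies. arXiv:2610.17558, 2026.

\bibitem{LZ0} H.~Lin and W.~Zhou. Vanishing $\ell$-degree Tur\'an densities: characterization and complexity. arXiv:2612.03830, 2026.

\bibitem{LP} X.~Liu and O.~Pikhurko. Intervals of hypergraph Tur\'an densities. arXiv:2605.25914, 2026.

\bibitem{LM} A.~Lo and K.~Markstr\"om. $\ell$-degree Tur\'an density. \emph{SIAM J. Discrete Math.}, 28:1214--1225, 2014.

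\bibitem{MZ} D.~Mubayi and Y.~Zhao. Co-degree density of hypergraphs. \emph{J. Combin. Theory Ser. A}, 114:1118--1132, 2007.

\bibitem{Pik} O.~Pikhurko. On possible Tur\'an densities. \emph{Israel J. Math.}, 201:415--454, 2014.

\bibitem{XY} Y.~Xiao and H.~Yang. Denseness of single degree Tur\'an spectra. arXiv:2612.20082, 2026.

\end{thebibliography}

\end{document}
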